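\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Complement Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modcat}{mod}

\begin{document}

\title[A presilting complex without a complement]
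{A presilting complex without a complement:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu and Zhou that a presilting
complex need not be a direct summand of a silting complex. A trace pairing and an open
orbit replace the surface model.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Completion problems go back to the beginning of tilting theory. Bongartz \cite{Bon} proved
that a rigid module of projective dimension at most one is a summand of a tilting module,
and Rickard and Schofield \cite{RS} showed that this fails in higher projective dimension.
The same problem arises for the silting complexes of Keller and Vossieck \cite{KV}.

Fix an algebraically closed field $\kk$. For a finite dimensional $\kk$-algebra $\Lambda$,
consider the following conditions on $S\in D^b(\modcat\Lambda)$:
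\begin{itemize}
\item[(S1)] $S$ lies in $K^b(\proj\Lambda)$;
\item[(S2)] $\Hom(S,S[i])=0$ whenever $i>0$;
\item[(S3)] $\thick S=K^b(\proj\Lambda)$.
\end{itemize}
One calls $S$ \emph{presilting} if the first two hold, and \emph{silting} if all three hold.

\begin{question}
Given a presilting complex $S$, is there always a complex $S'$ such that $S\oplus S'$ is
silting?
\end{question}

For two-term complexes there is \cite{AIR}. Liu and Zhou \cite{LZ} found the first
counterexample, over the algebra $\Lambda=\kk Q/I$ with
\[
Q=\xymatrix{1 \ar@/^0.5pc/[r]^{x_1} \ar@/_0.5pc/[r]_{y_1} &
2 \ar@/^0.5pc/[r]^{x_2} \ar@/_0.5pc/[r]_{y_2} & 3},
\qquad I=\langle x_1x_2,\ y_1y_2\rangle .
\]
From now on $\Lambda$ denotes this algebra. Paths are composed from left to right, and
$P(i)=e_i\Lambda$. Let
\[
M=\bigl(P(3)\xrightarrow{\ y_2\ }P(2)\xrightarrow{\ y_1\ }P(1)\bigr),
\]
placed in degrees $-2,-1,0$. The pair $(\Lambda,M)$ is also Bondal's counterexample to
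the Jordan--H\"older property, see \cite{Kuz,Sung}.

\begin{theorem}[Liu--Zhou]\label{main}
The complex $M$ is presilting, and no silting complex in $D^b(\modcat\Lambda)$ has $M$ as
a direct summand.
\end{theorem}

The proof in \cite{LZ} translates complexes into arcs on a torus by means of
\cite{HKK,OPS}, and then analyses the arcs case by case. The shortest earlier argument
that we know is due to Jin, Schroll and Wang \cite{JSW}, who build on \cite{CJS} and treat
all smooth and proper graded gentle algebras. It uses silting reduction, the correspondence
between silting objects and dissections of the surface, and the invariants of line fields
from \cite{LP}. Both proofs therefore rest on the description of the indecomposable
complexes and their morphisms by curves. Kalck \cite{Kal} gave a counterexample over a
different algebra, using Krah's phantom category.

Our proof needs none of this. Its main ingredient is the involution $\sigma$ of $\Lambda$
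that exchanges $x_i$ with $y_i$. We show that $\sigma$ fixes every indecomposable
presilting complex other than the shifts of $M$ and $\sigma M$, and that no nonzero
$\sigma$-fixed complex can be added to $M$. Beyond basic homological algebra, we use only
elementary facts on varieties, such as that orbits of algebraic groups are smooth and
locally closed. We also recover the stronger result of \cite{LZ} that $M$ is maximal among
presilting complexes (Proposition~\ref{prop:main}). Remark~\ref{rem:credit} lists the
sources of the techniques.

\section{A matrix model of the algebra}

We work in $K^b(\proj\Lambda)$ and write $D=\Hom_\kk(-,\kk)$. A complex $X$ is
\emph{exceptional} if $\End(X)=\kk$ and $\Hom(X,X[i])=0$ for $i\neq0$.

Write projective modules as $\bigoplus_iP(i)\otimes V_i$, and put
$V=V_1\oplus V_2\oplus V_3$. A homomorphism
$\bigoplus_iP(i)\otimes V_i\to\bigoplus_iP(i)\otimes W_i$ is a sum $\sum_pp\otimes f_p$
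over the nine nonzero paths, where a path $p$ from $i$ to $j$ acts by left multiplication
and $f_p\colon V_j\to W_i$ is linear. Arrange the $f_p$ into two maps $V\to W$:
\begin{equation}\label{eq:pair}
f=\begin{pmatrix}f_{e_1}&f_{x_1}&f_{x_1y_2}\\0&f_{e_2}&f_{y_2}\\0&0&f_{e_3}\end{pmatrix},
\qquad
f'=\begin{pmatrix}f_{e_1}&f_{y_1}&f_{y_1x_2}\\0&f_{e_2}&f_{x_2}\\0&0&f_{e_3}\end{pmatrix}.
\end{equation}
Thus \emph{a homomorphism is a pair $(f,f')$ of block upper triangular matrices with the
same diagonal}. Since $x_1x_2=y_1y_2=0$, pairs are composed componentwise.

A complex $X$ is therefore a triple $(V,d,d')$, where the $V_i$ are finite dimensional
graded spaces and $d,d'$ are differentials of degree one forming such a pair. Every
complex is isomorphic to a \emph{minimal} one, for which
\begin{equation}\label{eq:min}
d=\begin{pmatrix}0&a&c\\0&0&b\\0&0&0\end{pmatrix},\qquad
d'=\begin{pmatrix}0&a'&c'\\0&0&b'\\0&0&0\end{pmatrix},\qquad ab=0,\quad a'b'=0 .
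\end{equation}
A null-homotopic map between minimal complexes has zero diagonal. The involution acts by
$\sigma(V,d,d')=(V,d',d)$. We have two cohomological functors
\[
H(X)=H^*(V,d),\qquad H'(X)=H^*(V,d'),
\]
and we denote their total dimensions by $h(X)$ and $h'(X)$. The graded spaces $H(X)$ and
$H'(X)$ have the same Euler characteristic, namely that of $V$.

\begin{example}
For the complex $M$ we have $V_i=\kk m_i$ with $m_i$ in degree $1-i$. The only nonzero
values of the differentials on this basis are $dm_3=m_2$ and $d'm_2=m_1$. So
$H(M)=\kk m_1$ lies in degree $0$, and $H'(M)=\kk m_3$ lies in degree $-2$.
\end{example}

\begin{lemma}\label{lem:hom}
For every complex $X$ and every $i\in\mathbb Z$, the functors $H'$ and $H$ induce
isomorphisms
\[
\Hom(M,X[i])\cong H'^{\,i-2}(X),\qquad \Hom(X,M[i])\cong DH^{-i}(X).
\]
\end{lemma}

\begin{proof}
The maps send $(f,f')$ to the class of $f'(m_3)$ and to the $m_1$-coordinate of $f$,
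respectively. They are natural transformations of cohomological functors in $X$, so it is
enough to treat $X=P(j)$ for all $i$. The left hand sides are then the cohomologies of
\[
e_j\Lambda e_1\xrightarrow{\cdot y_1}e_j\Lambda e_2\xrightarrow{\cdot y_2}e_j\Lambda e_3
\qquad\text{and}\qquad
e_3\Lambda e_j\xrightarrow{y_2\cdot}e_2\Lambda e_j\xrightarrow{y_1\cdot}e_1\Lambda e_j .
\]
Each is one-dimensional and sits at the right end, where $i=2$ and $i=0$ respectively. For
$j=1,2,3$, the first is spanned by $y_1x_2$, $x_2$, $e_3$, and the second by $e_1$, $x_1$,
$x_1y_2$. These paths index the last column of $f'$ and the first row of $f$ in
\eqref{eq:pair}, which proves the claim.
\end{proof}

Taking $X=M$ shows that $M$ is exceptional, hence presilting. The lemma also shows that if
$M\oplus X$ is presilting, then
\begin{equation}\label{eq:gap}
\text{$H(X)$ lies in degrees $\geq0$ and $H'(X)$ lies in degrees $\leq-2$.}
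\end{equation}
The next statement is the maximality result of \cite{LZ}. Its proof is completed in
Section~\ref{sec:last}.

\begin{proposition}\label{prop:main}
If $X$ is indecomposable and $M\oplus X$ is presilting, then $X\cong M$.
\end{proposition}

Theorem~\ref{main} follows from it. Indeed, a silting complex with summand $M$ would lie
in $\add M$, so that $\thick M=K^b(\proj\Lambda)$. But the cone $B$ of
$x_1+y_1\colon P(2)\to P(1)$ is nonzero and has $H'(B)=0$. By Lemma~\ref{lem:hom},
$\Hom(M,B[i])=0$ for all $i$, so $B\notin\thick M$.

\section{Duality and symmetry}

Our first lemma says that an indecomposable presilting complex has very little cohomology.

\begin{lemma}\label{lem:two}
Let $X$ be a presilting complex.
\begin{enumerate}
\item If $X$ is indecomposable, then $h(X)+h'(X)=2$.
\item If $h(X)=h'(X)=1$, then $X$ is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\End_\kk^\bullet(V,d)\times\End_\kk^\bullet(V,d')$ be the product of the two
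endomorphism complexes. The pairs \eqref{eq:pair} form the subcomplex
$E=\End^\bullet_\Lambda(X)$ of $A$. We have
\[
H^i(E)=\Hom(X,X[i]),\qquad H^*(A)=\End_\kk H(X)\times\End_\kk H'(X).
\]
Let $\str$ be the supertrace on $\End^\bullet_\kk(V)$. It is the alternating sum of traces
in degree $0$ and vanishes in other degrees. It kills coboundaries, so the nondegenerate
pairing
\[
\langle(f,f'),(g,g')\rangle=\str(fg)-\str(f'g')
\]
gives an isomorphism of complexes $A\cong DA$. The pairing vanishes on $E\times E$, because
there $fg$ and $f'g'$ have the same diagonal. Moreover
$\dim E=(\dim V)^2=\frac12\dim A$. Hence there is an exact sequence of complexes
\[
0\to E\to A\to DE\to0 .
\]
As $X$ is presilting, $H^i(E)=0$ for $i>0$ and $H^i(DE)=0$ for $i<0$. The long exact
sequence now gives $H^i(E)\cong H^i(A)$ for $i<0$, and an exact sequence
\[
0\to\End(X)\to H^0(A)\to D\End(X)\to0 .
\]
If $h(X)=h'(X)=1$, then $H^*(A)=\kk^2$ lies in degree $0$, and (2) follows.

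For (1), let $n_1,\dots,n_s$ be the dimensions of the nonzero homogeneous components of
$H(X)$ and of $H'(X)$. Then $\End(X)$ is a local subalgebra of
$H^0(A)=\prod_j\operatorname{Mat}_{n_j}(\kk)$ of half the dimension. Its radical has
codimension one and is nilpotent, hence strictly upper triangular in suitable bases. So
\[
\tfrac12\sum_jn_j^2\ \leq\ 1+\tfrac12\sum_jn_j(n_j-1),
\]
that is, $h(X)+h'(X)=\sum_jn_j\leq2$. This sum is nonzero because $\End(X)\neq0$, and it is
even because the two Euler characteristics agree.
\end{proof}

The key step is to forget the grading. Let $X=(V,d,d')$ be minimal. Let $\CC$ be the
variety of all matrices shaped like $d$ in \eqref{eq:min}, where $a,b,c$ are linear maps
with $ab=0$, \emph{not necessarily homogeneous}. Let $G$ be the group of all invertible
pairs \eqref{eq:pair} on $V$, again not necessarily homogeneous. It is a connected group
acting on $\CC\times\CC$ by conjugation.

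\begin{lemma}\label{lem:open}
If $X$ is exceptional, the $G$-orbit $\OO$ of $\delta=(d,d')$ is open in $\CC\times\CC$.
\end{lemma}

\begin{proof}
A tangent vector to $\CC\times\CC$ at $\delta$ is a pair $t$ with zero diagonal satisfying
$\delta t+t\delta=0$. We claim that $t=u\delta-\delta u$ for some pair $u$. We may assume
that $t$ is homogeneous, of degree $i$ say. Then $t$ is a chain map from $X$ to the complex
$(X^{\bullet+i},-\delta)\cong X[i]$, and the claim says that it is null-homotopic. For
$i\neq0$ this holds since $X$ is exceptional. For $i=0$, the map $t$ is homotopic to a
scalar multiple of an isomorphism, and comparing diagonals shows that the scalar is zero.

So every tangent vector to $\CC\times\CC$ at $\delta$ is tangent to $\OO$. Since $\OO$ is
smooth and locally closed, $\CC\times\CC$ is smooth of dimension $\dim\OO$ at $\delta$, and
$\OO$ contains a neighbourhood of $\delta$. Being an orbit, it is open.
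\end{proof}

\begin{lemma}\label{lem:sym}
Let $X$ be a presilting complex with $h(X)=h'(X)=1$. Then either $\sigma X\cong X$, or $X$
is isomorphic to a shift of $M$ or of $\sigma M$. If $X$ also satisfies \eqref{eq:gap},
then $X\cong M$.
\end{lemma}

\begin{proof}
The last assertion follows from the first. Indeed, $\sigma X\cong X$ would give
$H(X)\cong H'(X)$, contrary to \eqref{eq:gap}, and $M$ is the only shift of $M$ or
$\sigma M$ that satisfies \eqref{eq:gap}.

For the first assertion, take $X$ minimal. It is exceptional by Lemma~\ref{lem:two}, so
its orbit $\OO$ is open. We distinguish two cases.

\smallskip
\noindent\textbf{Case 1:} \emph{$\rk b\leq\dim\ker a'$ and $\rk b'\leq\dim\ker a$.}
Put $r=\max(\rk b,\rk b')$. Let $Z\subseteq\CC$ be the set of matrices whose blocks
satisfy $\im b\subseteq K\subseteq\ker a$ for some $r$-dimensional subspace
$K\subseteq V_2$. Both $d$ and $d'$ belong to $Z$. For fixed $K$ the condition defines a
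vector space, whose $\GL(V_2)$-conjugates sweep out $Z$. So $Z$ is irreducible, and so is
$Z\times Z$. The nonempty open subset $\OO\cap(Z\times Z)$ must therefore meet its image
under the swap of the two factors. The swap permutes the $G$-orbits, so $(d',d)\in\OO$.

Choose $g\in G$ conjugating $(d,d')$ to $(d',d)$. Write $g=\sum_ig_i$ and
$g^{-1}=\sum_i\bar g_i$ as sums of homogeneous components. These components also
intertwine the differentials. Each $\bar g_{-i}g_i$ is thus a chain endomorphism of $X$,
and its diagonal is a scalar because $\End(X)=\kk$. Since $\sum_i\bar g_{-i}g_i=1$, one of
these scalars is nonzero, and the corresponding $g_i$ is injective. An injective
homogeneous endomorphism of a nonzero finite dimensional graded space is bijective of
degree $0$. Hence $g_0\colon X\to\sigma X$ is an isomorphism.

\smallskip
\noindent\textbf{Case 2:} \emph{one of these inequalities fails.}
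Replacing $X$ by $\sigma X$ if needed, assume that $\rk b>\dim\ker a'$. Then $a'b\neq0$.
We show that $X$ is a shift of $M$.

For any point $(d,d')$ of $\CC\times\CC$, extend $\ell=a'b\colon V_3\to V_1$ by zero to an
endomorphism of $V$. Since $\ell d'=0=d\ell$, it induces a map
\[
\theta\colon\ker d'/\im d'\longrightarrow\ker d/\im d .
\]
This map is natural. Indeed, a pair $(f,f')$ that intertwines the differentials satisfies
$f_{e_1}a'=a'f_{e_2}$ and $f_{e_2}b=bf_{e_3}$, whence $f\ell=\ell f'$. In particular,
whether $\theta$ vanishes depends only on the orbit. We claim that $\theta_X\neq0$.

The equality $h(X)=h'(X)$ gives $\rk d=\rk d'$. The subspaces $L=V_1\oplus\im b$ and
$L'=V_1\oplus\ker a'$ satisfy
\[
\im d\subseteq L\subseteq\ker d,\qquad \im d'\subseteq L'\subseteq\ker d',\qquad
\dim L>\dim L' .
\]
Hence $\dim\ker d'>\dim L'$ and $\dim\im d<\dim L$. As $L'=\ker d'\cap(V_1\oplus V_2)$,
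there is a vector $v\in\ker d'$ with nonzero $V_3$-component. As $L=V_1+\im d$, there is a
linear form $\xi$ on $V$ that kills $\im d$ but not $V_1$.

For $(s_1,s_3)\in\GL(V_1)\times\GL(V_3)$, consider the point
$(s_1ds_1^{-1},\,s_3d's_3^{-1})$ of $\CC\times\CC$. It has the same blocks $b$ and $a'$ as
$X$, hence the same $\ell$. Its second differential kills $s_3v$, and $\xi s_1^{-1}$ kills
the image of its first differential. So $\theta\neq0$ at this point whenever
\[
\xi s_1^{-1}\,\ell\,s_3v\neq0 .
\]
This is an open condition on $(s_1,s_3)$, and it can be met by the choice of $v$ and $\xi$,
since $\ell\neq0$. Membership of the point in $\OO$ is also an open condition, met by
$(1,1)$. As $\GL(V_1)\times\GL(V_3)$ is irreducible, the two conditions can be met
together. This proves the claim.

The map $\theta_X\colon H'(X)\to H(X)$ has degree $2$. After shifting $X$, we may therefore
assume that $H(X)$ lies in degree $0$ and $H'(X)$ in degree $-2$. Lemma~\ref{lem:hom}
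provides $\varphi\colon M\to X$ and $\psi\colon X\to M$ such that $H'(\varphi)$ and
$H(\psi)$ are bijective. By naturality,
\[
H(\psi\varphi)\,\theta_M=H(\psi)\,\theta_X\,H'(\varphi)\neq0 .
\]
So $\psi\varphi$ is a nonzero element of $\End(M)=\kk$, and $M$ is a summand of the
indecomposable complex $X$. Thus $X\cong M$.
\end{proof}

\section{Indecomposable presilting complexes}\label{sec:last}

It remains to see that Lemma~\ref{lem:sym} applies to every indecomposable presilting
complex.

\begin{proposition}\label{prop:ind}
Every indecomposable presilting complex $X$ has $h(X)=h'(X)=1$. Consequently $X$ is
exceptional, and $\sigma X\cong X$ unless $X$ is a shift of $M$ or of $\sigma M$.
\end{proposition}

\begin{proof}
Suppose that the first assertion fails. By Lemma~\ref{lem:two}, after applying $\sigma$ if
needed, we have $h(X)=2$ and $H'(X)=0$. Then $H(X)$ has Euler characteristic zero. After a
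shift, it is one-dimensional in degree $0$ and in some degree $n>0$. By
Lemma~\ref{lem:hom}, there is a morphism $X\to M$ that is bijective on $H^0$. Complete it
to a triangle
\[
X\to M\xrightarrow{\ \pi\ }Y\to X[1].
\]
Then $H'(\pi)$ is bijective, and $H(Y)$ is one-dimensional in degree $n-1\geq0$. So
$h(Y)=h'(Y)=1$, and $Y$ satisfies \eqref{eq:gap}. For $i>0$, consider the exact sequence
\[
\Hom(Y,M[i])\to\Hom(Y,Y[i])\to\Hom(Y,X[i+1]).
\]
The left term vanishes by Lemma~\ref{lem:hom}. The same lemma gives $\Hom(M,X[j])=0$ for
all $j$, so the right term is isomorphic to $\Hom(X[1],X[i+1])=0$. Hence $Y$ is
presilting, and $Y\cong M$ by Lemma~\ref{lem:sym}. The nonzero morphism $\pi$ is then an
isomorphism. This forces $X=0$, a contradiction.

The second assertion follows from Lemmas~\ref{lem:two} and~\ref{lem:sym}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The complex $X$ satisfies \eqref{eq:gap}, and $h(X)=h'(X)=1$ by
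Proposition~\ref{prop:ind}. So $X\cong M$ by Lemma~\ref{lem:sym}.
\end{proof}

This also finishes the proof of Theorem~\ref{main}.

\begin{remark}
By Lemma~\ref{lem:hom}, the right orthogonal of $\thick M$ consists of the complexes with
$H'=0$. Proposition~\ref{prop:ind} shows that it contains no nonzero presilting object.
This is the form in which the example appears in \cite{CJS,JSW}.
\end{remark}

\begin{remark}\label{rem:credit}
Several of the devices above are borrowed, although no proof relies on the following
references. Gluing gentle algebras from triangular matrix algebras is standard, see
\cite{BuD}. Lemma~\ref{lem:hom} amounts to the known fact that the Serre functor sends $M$
to $\sigma M[2]$, see \cite{Sung}. The pairing in Lemma~\ref{lem:two} is that of the
standard Manin triple for $\mathfrak{gl}_n$, and the resulting exact sequence is a concrete
form of relative Calabi--Yau duality \cite{BrD}. Lemma~\ref{lem:open} is an ungraded
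variant of Voigt's lemma for complexes \cite{HS,JSZ}. The return from ungraded to graded
isomorphisms follows Gordon and Green \cite{GG}. Dugas \cite{Dug} used invariance under an
automorphism to separate mutation classes of silting complexes. The passage from $X$ to
$Y$ is the shift functor of silting reduction \cite{IY}. Finally,
Proposition~\ref{prop:ind} is the algebraic counterpart of \cite[Proposition~3.1]{LZ}. On
the torus, $h$ and $h'$ count the ends of an arc at the two marked points, and $\sigma$ is
the elliptic involution.
\end{remark}

\end{document}
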